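\documentclass[11pt]{amsart}
\usepackage{amsmath,enumerate,amsthm,amssymb}

\newcommand{\fd}{\operatorname{fd}}
\newcommand{\wdim}{\operatorname{wdim}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\K}{\mathbf K}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Frobenius functor and flat dimension over non-Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

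\begin{abstract}
Over a Noetherian ring of prime characteristic, the Frobenius functor is acyclic on all modules of finite flat dimension, by a theorem of Marley and Webb. We show that over general rings this fails already in flat dimension one, and we prove a substitute that holds over every ring: Frobenius annihilates Koszul homology above the flat dimension. The substitute has a converse, and the two together characterize finite weak global dimension among all rings with flat Frobenius. It follows that arbitrary products of perfect rings of weak global dimension at most $n$ have weak global dimension at most $2n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, rings are commutative of prime characteristic $p$, the Frobenius map is denoted by $f$, and $q=p^e$ with $e\ge 1$. We write $R^{(e)}$ for $R$ regarded as an $R$-algebra through $f^e$. Suppose for the moment that $R$ is Noetherian. Kunz \cite{K} proved that $R$ is regular precisely when $f$ is flat. Peskine and Szpiro \cite{PS} and Herzog \cite{H} recognized the finitely generated modules of finite projective dimension through the vanishing of $\Tor^R_{i}(R^{(e)},-)$ for $i>0$. Marley and Webb \cite{MW} then removed the finiteness hypothesis on the module, and their results were refined in \cite{DIM} and \cite{FM}.

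The remaining finiteness hypothesis is the one on the ring. Perfect rings show that it cannot simply be dropped: there $f$ is an isomorphism, so these criteria give no information. We prove that Frobenius still detects finite homological dimension if one looks at the \emph{maps} it induces on homology.

Let $g=g_1,\dots,g_r$ be a sequence in a polynomial ring $R[T]$ in finitely many variables. Let $\K(g)$ be its Koszul complex, with exterior generators $\varepsilon_i$, and let $g^{(e)}$ be obtained by raising the coefficients of the $g_i$ to the $q$th power. Then $\K(g^{(e)})\cong R^{(e)}\otimes_R\K(g)$. The \emph{relative Frobenius map} is the homomorphism of differential graded $R$-algebras
$$\phi_e:\K(g^{(e)})\to \K(g),\qquad T_j\mapsto T_j^q,\quad \varepsilon_i\mapsto g_i^{q-1}\varepsilon_i .$$
We say that $R$ \emph{satisfies} $(F_{n,e})$ if $\HH_{n+1}(\phi_e\otimes_R L)=0$ for every such sequence $g$ and every $R$-module $L$. Our main result is proved in Theorems \ref{vanishing} and \ref{converse}.

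\begin{thm}\label{mainresult}
Let $R$ be any ring of characteristic $p$ and $n\ge 0$ an integer.
\begin{enumerate}[(a)]
\item If $\wdim R\le n$, then $R$ satisfies $(F_{n,e})$ whenever $p^e\ge n+2$.
\item If $R$ satisfies $(F_{n,e})$ for some $e$, then $\wdim R_{\perf}\le 2n$. If moreover $f$ is flat, then $\wdim R\le 2n$.
\end{enumerate}
In particular, a ring with flat Frobenius has finite weak global dimension if and only if it satisfies $(F_{n,e})$ for some $n$ and $e$.
\end{thm}

\noindent Here $\wdim$ is weak global dimension, and $R_{\perf}$ is the direct limit of $R\xrightarrow{f}R\xrightarrow{f}\cdots$. Over a non-coherent ring, weak dimension depends on syzygies that need not be finitely generated. In contrast, $(F_{n,e})$ asserts the solvability of certain finite systems of linear equations. This yields the following consequences, which need no coherence, finite generation, or bound on Krull dimension.

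\begin{cor}\label{maincor}
Fix $p$ and $n$.
\begin{enumerate}[(a)]
\item Every product, and every ultraproduct, of perfect rings of weak global dimension at most $n$ has weak global dimension at most $2n$.
\item If $R$ has flat Frobenius and is a pure subring of a ring of weak global dimension at most $n$, then $\wdim R\le 2n$.
\item If $R$ has flat Frobenius and $\wdim R\le n$, then $(\overline I)^{n+1}\subseteq I$ for every ideal $I$, where $\overline I$ is the integral closure of $I$.
\end{enumerate}
\end{cor}

The change of viewpoint is necessary, because the acyclicity theorem of \cite{MW} breaks down in the first case where it could.

\begin{thm}\label{example}
For every prime $p$ there is a zero-dimensional local ring $R$ of characteristic $p$ and an injective map $E\to G$ of flat $R$-modules such that:
\begin{enumerate}[(a)]
\item the module $M=G/E$ has $\Tor_1^R(R^{(e)},M)\ne0$ for every $e\ge1$;
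\item the map $\Sym^p_RE\to\Sym^p_RG$ is not injective.
\end{enumerate}
\end{thm}

\noindent Part (b) should be compared with the behavior of tensor and exterior powers, which preserve injections between flat modules over any ring.

Earlier non-Noetherian forms of Kunz's theorem include that of Alvite, Barral and Majadas \cite{ABM}, phrased in terms of formal regularity, and that of Lyu \cite{L}, for algebras essentially finitely presented over a valuation ring. The closest precedent for Theorem \ref{mainresult}(b) is the theorem of Bhatt and Scholze \cite[Section 11]{BS} that the perfection of an algebra of finite type over a perfect field has finite global dimension; see also \cite{A}. We rely on two other results of \cite{BS}, and on the notion of descendability due to Mathew \cite{M}. The principle that Frobenius kills the higher homotopy of a simplicial ring appears in \cite[Section 11]{BS}. A quantitative form, close to the one behind Lemma \ref{key}, is in \cite[Remark 4.1.11 and Corollary 4.1.12]{BBST}.

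Our results have limits. Flatness of $f$ is needed for the last assertion of (b): the ring $\Fp[x]/(x^2)$ satisfies $(F_{1,2})$, being a quotient of $\Fp[x]$. So we do not characterize finite weak dimension for rings whose Frobenius is not flat. In particular, we have not been able to decide whether every ring of characteristic $p$ and finite weak global dimension is reduced. We also do not claim that the bound $2n$ is optimal.

Section 2 establishes the permanence properties of $(F_{n,e})$. Section 3 contains the counterexample and is independent of the rest. Sections 4 and 5 prove parts (a) and (b) of Theorem \ref{mainresult}. For (a), we factor Frobenius through a symmetric power, which raises connectivity. For (b), we first bound the flat dimension of all perfect algebras, and then descend from a product of valuation rings. The main point is that the descent terminates after $n+1$ steps, however large the ring is.

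\section{Koszul complexes and the relative Frobenius map}

Complexes are graded homologically. For a complex $\mathbf X$, the notation $\fd_R\mathbf X\le n$ means that $\HH_j(\mathbf X\lt_RL)=0$ for all $j>n$ and all modules $L$. We put $X^{(e)}=R^{(e)}\otimes_RX$, regarded as an $R$-module through the first factor. There is a natural linear map
$$\psi:X^{(e)}\to\Sym^q_RX,\qquad r\otimes x\mapsto rx^q .$$
It is injective when $X$ is free. By Lazard's theorem \cite{La} that flat modules are direct limits of free ones, it is injective when $X$ is flat.

\begin{lemma}\label{linear}
Let $\alpha:\mathbf X\to\mathbf Y$ be a map of complexes of finitely generated free $R$-modules, and fix $j$. Then $\HH_j(\alpha\otimes_RL)=0$ for all modules $L$ if and only if $\alpha_j=\partial h+h'\partial$ for some linear maps $h:X_j\to Y_{j+1}$ and $h':X_{j-1}\to Y_j$.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. For necessity, write $(-)^*=\Hom_R(-,R)$ and take $L=\coker(\partial^*:X_{j-1}^*\to X_j^*)$. The identity of $X_j$, viewed in $X_j\otimes_RX_j^*$, gives a cycle of $\mathbf X\otimes_RL$. Its image in $\mathbf Y\otimes_RL$ is the class of $\alpha_j\in Y_j\otimes_RX_j^*$. This class is a boundary exactly when $\alpha_j$ has the stated form.
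\end{proof}

\begin{prop}\label{permanence}
For fixed $n$ and $e$, the class of rings satisfying $(F_{n,e})$ is closed under quotients, perfection, pure subrings, and arbitrary products.
\end{prop}
\begin{proof}
The formation of $\phi_e$ commutes with base change. If $R'$ is a quotient of $R$, or $R'=R_{\perf}$, then every finite subset of $R'$ lies in the image of some homomorphism $R\to R'$. Hence each instance of $(F_{n,e})$ for $R'$ is an instance for $R$.

If $R\to R'$ is pure, then $\mathbf X\to\mathbf X\otimes_RR'$ is injective on homology for every complex $\mathbf X$. Indeed, $\HH_j(\mathbf X)$ embeds in $\coker\partial_{j+1}$, which embeds in $(\coker\partial_{j+1})\otimes_RR'$. Taking $\mathbf X=\K(g)\otimes_RL$ shows that $(F_{n,e})$ descends from $R'$ to $R$.

Finally, let $R=\prod_\lambda R_\lambda$, where each $R_\lambda$ satisfies $(F_{n,e})$, and let $g$ be a sequence in $R[T]$. Choose $\delta\ge1$ bounding the degrees of the $g_i$, and let $\tilde g_i\in R[T,T_0]$ be the homogenization of $g_i$ of degree $\delta$. Grade the Koszul complexes by giving each variable degree $1$ and each $\varepsilon_i$ degree $\delta$. For every $d$, the relative Frobenius restricts to a map
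$$\K(\tilde g^{(e)})_d\to\K(\tilde g)_{qd}$$
of complexes of finitely generated free $R$-modules. Over each $R_\lambda$, Lemma \ref{linear} provides matrices $h$ and $h'$ for this map with $j=n+1$. Their sizes do not depend on $\lambda$, so they assemble to matrices over $R$. Thus the map vanishes on $\HH_{n+1}(-\otimes_RL)$ for every $R$-module $L$.

Setting $T_0=1$ is compatible with $\phi_e$, and identifies $\K(\tilde g^{(e)})_d$ with the subcomplex of $\K(g^{(e)})$ of elements of degree at most $d$. The complex $\K(g^{(e)})$ is the directed union of these subcomplexes. Therefore $\HH_{n+1}(\phi_e\otimes_RL)=0$.
\end{proof}

\section{The failure of acyclicity in flat dimension one}

Let $\Lambda$ be the set of non-negative elements of $\mathbb Z[1/p]$, and let $P=\Fp[x,y]_{\perf}$. This ring has a basis of monomials $x^ay^b$ with $(a,b)\in\Lambda^2$. Put
$$B=\{(a,b)\in\Lambda^2\mid a+b>p\}\cup\{(p,0),(0,p)\}.$$
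The monomials with exponents in $B$ span an ideal $\fb$, and $R=P/\fb$ is a zero-dimensional local ring.

For $\lambda\in\{1,p,p^2,\dots\}$, let $G_\lambda$ be the free $P$-module with basis $\{u_s\mid s\in\Lambda,\ s\le\lambda\}$. Let $E_\lambda$ be the kernel of the map $G_\lambda\to P$ sending $u_s$ to $x^sy^{\lambda-s}$.

\begin{lemma}\label{syzygy}
The $P$-module $E_\lambda$ is flat. The map $E_\lambda\otimes_PR\to G_\lambda\otimes_PR$ is injective for $\lambda=1$, and is not injective for $\lambda\ge p$.
\end{lemma}
\begin{proof}
Let $P_m=\Fp[x^{1/p^m},y^{1/p^m}]$. The kernel of $\bigoplus_{p^ms\in\mathbb Z}P_mu_s\to P_m$ is a second syzygy over a regular ring of dimension two, so it is projective. Since $P$ is flat over $P_m$, the module $E_\lambda$ is the directed union of the extensions of these kernels to $P$. Hence it is flat.

The kernel of the map in question is $(E_\lambda\cap\fb G_\lambda)/\fb E_\lambda$. Give $u_s$ degree $(s,\lambda-s)$, so that these modules are $\Lambda^2$-graded, and fix a degree $(a,b)$. Set
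$$\pi(s)=(a-s,\,b-\lambda+s),\qquad d=a+b-\lambda .$$
The entries of $\pi(s)$ add up to $d$. Call $s\in\Lambda$ \emph{admissible} if $s\le\lambda$ and $\pi(s)\in\Lambda^2$. The admissible elements form an interval in $\Lambda$. In degree $(a,b)$, the module $G_\lambda$ has the basis $w_s=x^{a-s}y^{b-\lambda+s}u_s$ with $s$ admissible, and $E_\lambda$ is spanned by the differences $w_s-w_t$. It follows that, in this degree:
\begin{enumerate}[(i)]
\item $E_\lambda\cap\fb G_\lambda$ is spanned by the $w_s-w_t$ with $\pi(s),\pi(t)\in B$;
\item $\fb E_\lambda$ is spanned by the $w_s-w_t$ for which the componentwise minimum of $\pi(s)$ and $\pi(t)$ lies in $B$.
\end{enumerate}
The entries of the minimum in (ii) add up to $d-|s-t|$.

Suppose $\lambda=1$. If $d<p$, the space (i) is zero. If $d=p$, then $\pi(s)\in B$ forces $\pi(s)=(p,0)$ or $(0,p)$. The corresponding values of $s$ differ by $p>1$, so at most one is admissible, and (i) is again zero. If $d>p$, then $w_s-w_t$ belongs to (ii) whenever $|s-t|<d-p$. Since $\Lambda$ is dense, any two admissible elements are joined by a chain of such steps, and (i) equals (ii). This proves injectivity.

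Suppose $\lambda\ge p$, and take $(a,b)=(p,\lambda)$. Then $d=p$, so (ii) is zero. Both $0$ and $p$ are admissible, with $\pi(0)=(p,0)$ and $\pi(p)=(0,p)$. Thus $x^pu_0-y^pu_p$ is a nonzero element of (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Put $E=E_1\otimes_PR$ and $G=G_1\otimes_PR$. By Lemma \ref{syzygy}, the sequence $0\to E\to G\to M\to 0$ is a flat resolution of the cokernel $M$. The map $f^e$ is an automorphism of $P$, and base change along it carries $E_1\subseteq G_1$ to $E_q\subseteq G_q$. So $E^{(e)}\to G^{(e)}$ is identified with $E_q\otimes_PR\to G_q\otimes_PR$, which is not injective. Its kernel is $\Tor_1^R(R^{(e)},M)$, and (a) follows.

Since $E$ is flat, $\psi:E^{(1)}\to\Sym^p_RE$ is injective. By naturality it embeds the kernel of $E^{(1)}\to G^{(1)}$ in the kernel of $\Sym_R^pE\to\Sym_R^pG$. This proves (b).
\end{proof}

\section{A vanishing theorem for Koszul homology}

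We use one standard fact about symmetric powers: if $Z$ is a simplicial free $R$-module with $Z_0=0$, then $\pi_j(\Sym^q_RZ)=0$ for $j<q$. It follows from the d\'ecalage isomorphism $\mathbf L\Sym^q(N[1])\simeq\mathbf L\Lambda^q(N)[q]$ of \cite[I.4.3.2]{I}; see also \cite{DP}. As $\Sym^q_RZ$ is degreewise free, the same vanishing holds after tensoring with any module.

\begin{lemma}\label{key}
Let $X$ be a simplicial free $R$-module with $\fd_R\pi_0(X)\le n$, and let $L$ be an $R$-module. Then $\psi$ induces the zero map
$$\pi_j(X^{(e)}\otimes_RL)\to\pi_j(\Sym^q_RX\otimes_RL)\qquad\text{for } n<j<q.$$
\end{lemma}
\begin{proof}
Let $\mathbf C$ be the normalized chain complex of $X$. Choose a complex $\mathbf N$ of free modules, concentrated in positive degrees, and a map $\mathbf N\to\mathbf C$ that is bijective on $\HH_i$ for all $i\ge1$. Its cone is a projective resolution of $\pi_0(X)$. Hence $\HH_j(\mathbf N\otimes_RL')\to\HH_j(\mathbf C\otimes_RL')$ is surjective for all $j>n$ and all modules $L'$.

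Let $Z\to X$ correspond to $\mathbf N\to\mathbf C$ under the Dold--Kan equivalence. Then $Z$ is degreewise free and $Z_0=0$. Taking for $L'$ the module $L$ with scalars restricted along $f^e$, we find that
$$\pi_j(Z^{(e)}\otimes_RL)\to\pi_j(X^{(e)}\otimes_RL)$$
is surjective for $j>n$. By the naturality of $\psi$, the composite of this surjection with the map in the statement factors through $\pi_j(\Sym^q_RZ\otimes_RL)$. That module is zero for $j<q$.
\end{proof}

The next theorem assumes finite flat dimension for a single module. Taking $j=n+1$ gives Theorem \ref{mainresult}(a).

\begin{thm}\label{vanishing}
Let $R$ be a ring and $g=g_1,\dots,g_r$ a sequence in $A=R[T]$ with $\fd_RA/(g)\le n$. Then $\HH_j(\phi_e\otimes_RL)=0$ for all $R$-modules $L$ and all $j$ with $n<j<p^e$.
\end{thm}
\begin{proof}
Let $U=\Fp[Y_1,\dots,Y_r]$, and let $S$ be a simplicial resolution of $U/(Y)=\Fp$ by polynomial $U$-algebras. The chain complex of $S$ and the Koszul complex $\K(Y)$ are both free resolutions of $\Fp$ over $U$, so there is a homotopy equivalence $\alpha$ from $\K(Y)$ to $S$. Consider the chain maps
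$$\beta:S\to S,\quad s\mapsto s^q,\qquad\qquad\kappa:\K(Y)\to\K(Y),$$
where $\kappa$ is the multiplicative map with $u\mapsto u^q$ for $u\in U$ and $\varepsilon_i\mapsto Y_i^{q-1}\varepsilon_i$. Both are semilinear over $f^e:U\to U$ and lift the identity of $\Fp$. By the comparison theorem for resolutions, $\beta\alpha$ and $\alpha\kappa$ are homotopic through a semilinear homotopy.

Let $X=A\otimes_US$, where $Y_i$ acts on $A$ as $g_i$. This is a simplicial $R$-algebra, degreewise free over $R$, with $\pi_0(X)=A/(g)$. The same construction with $g^{(e)}$ in place of $g$ gives $X^{(e)}$.

Let $\theta:A\to A$ be the $R$-algebra map with $T_j\mapsto T_j^q$. Since $\theta(g_i^{(e)})=g_i^q$, tensoring a semilinear map with $\theta$ produces an $R$-linear map from the base change along $g^{(e)}$ to the base change along $g$. In this way $\theta\otimes\kappa=\phi_e$, while $\theta\otimes\beta:X^{(e)}\to X$ is $r\otimes x\mapsto rx^q$. Thus $\alpha$ identifies $\phi_e$, up to $R$-linear homotopy, with the composite
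$$X^{(e)}\xrightarrow{\psi}\Sym^q_RX\to X,$$
whose second map is multiplication. Now apply Lemma \ref{key}.
\end{proof}

We record two consequences. The first extends to arbitrary rings the bound on local cohomology that Peskine and Szpiro \cite[III.4.1]{PS} proved for regular rings. We write $\check H^j_{a}$ for the cohomology of the extended \v Cech complex on $a$.

\begin{cor}\label{cd}
Let $a=a_1,\dots,a_r$ be a sequence in a ring $R$ with $\fd_RR/(a)\le n$.
\begin{enumerate}[(a)]
\item $\check H^j_{a}(L)=0$ for all $j>n$ and all $R$-modules $L$.
\item If $r=n+1$ and $q\ge n+2$, then $(a_1\cdots a_r)^{q-1}\in(a_1^q,\dots,a_r^q)$.
\end{enumerate}
\end{cor}
\begin{proof}
With no variables $T$, the map $\phi_e$ is the usual transition map $\K(a^q)\to\K(a)$.

For (a), we may assume $n<j\le r$, and we choose $q>r$. By Theorem \ref{vanishing} and Lemma \ref{linear}, the component of $\phi_e$ in degree $j$ has the form $\partial h+h'\partial$. Applying $f^{ke}$ to the entries of this matrix equation, we see that the same is true of $\K(a^{q^{k+1}})\to\K(a^{q^k})$ for each $k$. Hence all the transition maps in
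$$\check H^j_a(L)=\varinjlim_k\HH^j(\Hom_R(\K(a^{q^k}),L))$$
are zero.

For (b), take $L=R/(a_1^q,\dots,a_r^q)$. The cycle $\varepsilon_1\cdots\varepsilon_r\otimes1$ is sent to $\varepsilon_1\cdots\varepsilon_r\otimes(a_1\cdots a_r)^{q-1}$. This is a boundary by Theorem \ref{vanishing}, and there are no nonzero boundaries in degree $r$.
\end{proof}

\section{Proof of the converse}

A ring is \emph{perfect} if $f$ is bijective. A map $P\to C$ is a \emph{$v$-cover} if, for every map $P\to V$ to a valuation ring, there is an extension of valuation rings $V\subseteq V'$ such that $P\to V'$ factors through $C$. For a $P$-algebra $C$, we denote by $D_C$ the cone of $P\to C$ and by $\iota_C:D_C[-1]\to P$ the connecting map. Tensor powers of complexes and of their maps are derived and taken over $P$.

We need the following results of Bhatt and Scholze \cite[Lemma 3.16 and Theorem 11.27]{BS}.

\begin{thm}\label{BS}
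Let $P$ be a perfect ring.
\begin{enumerate}[(a)]
\item If $C$ and $C'$ are perfect $P$-algebras, then $\Tor_i^P(C,C')=0$ for $i>0$, and $C\otimes_PC'$ is perfect.
\item If $C$ is the perfection of a finitely presented $P$-algebra and $P\to C$ is a $v$-cover, then $P\to C$ is descendable; that is, $\iota_C^{\otimes m}=0$ in the derived category for some $m$.
\end{enumerate}
\end{thm}

Let us say that a module \emph{has radical annihilators} if the annihilator of each of its elements is a radical ideal.

\begin{prop}\label{algebras}
Let $P$ be a perfect ring satisfying $(F_{n,e})$, and let $C$ be a perfect $P$-algebra. Then $\fd_PC\le n$. Moreover, for every $P$-module $L$, the $C$-module $\Tor_n^P(C,L)$ has radical annihilators.
\end{prop}
\begin{proof}
Both assertions pass to filtered direct limits. So we may assume that $C$ is the perfection of $P[T]/(g)$ for a finite sequence $g$. Put $A_m=P[T^{1/p^m}]$, $A=\bigcup_mA_m$, and $\K_m=\K(g^{1/p^m};A_m)$. If $h$ is any sequence in the polynomial ring $A_{m+e}$, then its relative Frobenius map $\phi_e$ is the map
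\begin{equation}\label{roots}
\K(h^q;A_m)\to\K(h;A_{m+e})
\end{equation}
given by the inclusion $A_m\subseteq A_{m+e}$ and by $\varepsilon_i\mapsto h_i^{q-1}\varepsilon_i$.

The maps $\phi_1:\K_m\to\K_{m+1}$ form a direct system. Let $\K_\infty$ be its limit, a complex of flat $P$-modules. Over $U=\Fp[Y]_{\perf}$, the direct limit of the complexes $\K(Y^{1/p^m};U)$ is a flat resolution of $\Fp$, and $\K_\infty$ is its base change along the map $U\to A$ with $Y\mapsto g$. By Theorem \ref{BS}(a), $\K_\infty$ is therefore a resolution of $A\otimes_U\Fp=C$.

By $(F_{n,e})$, each map $\K_m\to\K_{m+e}$ vanishes on $\HH_{n+1}(-\otimes_PL)$. Hence $\Tor^P_{n+1}(C,L)=0$ for all $L$, and $\fd_PC\le n$.

Now let $H=\Tor_n^P(C,L)$ and $w\in A$. For large $m$ we have $w\in A_{m+e}$. Apply $(F_{n,e})$ to the map \eqref{roots} for the sequence $h=(g^{1/p^{m+e}},w)$, and pass to the limit over $m$. We find that
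$$\K_\infty\otimes_A\K(w^q;A)\to\K_\infty\otimes_A\K(w;A)$$
vanishes on $\HH_{n+1}(-\otimes_PL)$. Since $\Tor_{n+1}^P(C,L)=0$, the map on $\HH_{n+1}$ is multiplication by $w^{q-1}$ from $(0:_Hw^q)$ to $(0:_Hw)$.

Thus if $z\in C$ kills $\eta\in H$, then so does $z^{(q-1)/q}$, by taking for $w$ a lift of $z^{1/q}$. Repeating the argument makes the exponent as small as we like, so $z^{1/p}\eta=0$. The annihilator of $\eta$ is closed under $p$th roots, and is therefore radical.
\end{proof}

The next two lemmas are formal and hold over any ring $P$.

\begin{lemma}\label{tower}
Let $C$ be a $P$-algebra, $\mathbf X$ a complex, and $j$ an integer. Assume that $\iota_C^{\otimes m}\lt_P\mathbf X$ is zero on homology for some $m$, and that
$$\HH_{j+s}(C\lt_PD_C^{\otimes s}\lt_P\mathbf X)=0\qquad\text{for all } s\ge0.$$
Then $\HH_j(\mathbf X)=0$.
\end{lemma}
\begin{proof}
Tensor the triangle $D_C[-1]\to P\to C$ with $D_C^{\otimes s}\lt_P\mathbf X$. The long exact sequence shows that
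$$\HH_{j+s+1}(D_C^{\otimes(s+1)}\lt_P\mathbf X)\to\HH_{j+s}(D_C^{\otimes s}\lt_P\mathbf X)$$
is surjective. The composite of these maps for $0\le s<m$ is a surjection onto $\HH_j(\mathbf X)$. Up to sign it is induced by $\iota_C^{\otimes m}$, so it is zero.
\end{proof}

\begin{lemma}\label{phantom}
Let $\mathbf Y$ be a bounded below complex with $\fd_P\mathbf Y\le-1$, and let $\gamma:\mathbf Y\to P$ be a map in the derived category. Then $\gamma\lt_P\mathbf X$ is zero on homology for every complex $\mathbf X$.
\end{lemma}
\begin{proof}
We may assume that $\mathbf Y$ is a bounded below complex of free modules and that $\gamma$ is a chain map. Since $\mathbf Y$ is exact in degrees $\ge0$, the map $\gamma_0$ factors through the image $B\subseteq Y_{-1}$ of $\partial_0$. The module $Z=Y_{-1}/B$ is flat, because $\Tor_1^P(Z,L)=\HH_0(\mathbf Y\otimes_PL)=0$ for all $L$.

Push out $0\to B\to Y_{-1}\to Z\to0$ along $B\to P$ to get an exact sequence $0\to P\to N\to Z\to0$. The composite $\mathbf Y\to P\to N$ is null-homotopic. As $Z$ is flat, the new sequence is a direct limit of split exact sequences, so $\mathbf X\to N\otimes_P\mathbf X$ is injective on homology. The assertion follows.
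\end{proof}

The exponent $m$ in Theorem \ref{BS}(b) depends on the cover. We now obtain a uniform exponent, at the level of homology, for all covers.

\begin{prop}\label{descent}
Let $P$ be a perfect ring satisfying $(F_{n,e})$, and let $P\to W$ be a $v$-cover with $W$ perfect. Then $\iota_W^{\otimes(n+1)}\lt_P\mathbf X$ is zero on homology for every complex $\mathbf X$.
\end{prop}
\begin{proof}
Let $C$ be any perfect $P$-algebra. The map $C\to C\otimes_PC$ is split by multiplication, so $C\lt_PD_C$ is a direct summand of $C\lt_PC$ as a complex of $C$-modules. Taking derived tensor powers over $C$, we see that
\begin{equation}\label{summand}
C\lt_PD_C^{\otimes s}\text{ is a direct summand of }C^{\otimes(s+1)}\text{ over }C.
\end{equation}
By Theorem \ref{BS}(a), $C^{\otimes(s+1)}$ is a perfect $P$-algebra concentrated in degree zero. Proposition \ref{algebras} now gives $\fd_P(C\lt_PD_C^{\otimes s})\le n$ for all $s\ge0$.

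Write $W$ as a filtered direct limit of perfections $C$ of finitely presented $P$-algebras. Each $P\to C$ is a $v$-cover, because $C$ maps to $W$. So it is descendable by Theorem \ref{BS}(b). We may therefore apply Lemma \ref{tower} with $j>n$ and $\mathbf X=D_C^{\otimes t}\lt_PL$, where $L$ is a module. The conclusion is that $\fd_PD_C^{\otimes t}\le n$ for every $t$.

Passing to the limit, $\fd_PD_W^{\otimes t}\le n$ for every $t$. In particular the complex $(D_W[-1])^{\otimes(n+1)}$ has flat dimension at most $-1$, and Lemma \ref{phantom} applies.
\end{proof}

One more lemma improves the final bound from $2n+1$ to $2n$.

\begin{lemma}\label{valuation}
Let $W$ be a perfect ring with $\wdim W\le1$. If $H$ and $H'$ are $W$-modules with radical annihilators, then $\Tor_1^W(H,H')=0$.
\end{lemma}
\begin{proof}
The hypotheses localize, so we may assume that $W$ is a valuation domain. We may also assume that $H$ is finitely generated and nonzero. Its annihilator is then a proper radical ideal, hence a prime $\p$. Over the valuation domain $W/\p$, the quotient of $H$ by its torsion submodule is nonzero and free, so it splits off. By induction on the minimal number of generators, $H$ is a direct sum of modules $W/\p$ with $\p$ prime.

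It remains to see that $\p\otimes_WH'\to H'$ is injective. Since finitely generated ideals are principal, an element of the kernel has the form $a\otimes\eta$ with $a\in\p$ and $a\eta=0$. Then $a^{1/p}\eta=0$, and $a\otimes\eta=a^{1-1/p}\otimes a^{1/p}\eta=0$.
\end{proof}

\begin{thm}\label{converse}
Let $R$ be a ring satisfying $(F_{n,e})$, and let $P=R_{\perf}$. Then $\wdim P\le2n$, and $(\overline I)^{n+1}\subseteq I$ for every ideal $I$ of $P$. If $f:R\to R$ is flat, the same two statements hold for $R$.
\end{thm}
\begin{proof}
By Proposition \ref{permanence}, $P$ satisfies $(F_{n,e})$. Let $W=\prod V$, where the product runs over all primes $\p$ of $P$ and all valuation rings $V$ of the fraction field of $P/\p$ that contain $P/\p$. Each $V$ is perfect, so $W$ is perfect. Every map from $P$ to a valuation ring factors through one of the $V$, so $P\to W$ is a $v$-cover. A finitely generated ideal of $W$ is principal, and a principal ideal is isomorphic to one generated by an idempotent. Hence $\wdim W\le1$.

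Let $M$ and $L$ be $P$-modules, and let $s\ge0$. Put
$$\mathbf Y=W\lt_PM,\qquad\mathbf Y'=W\lt_PD_W^{\otimes s}\lt_PL.$$
By Proposition \ref{algebras} and \eqref{summand}, these complexes of $W$-modules have homology only in degrees $0,\dots,n$, and $\HH_n(\mathbf Y)$ and $\HH_n(\mathbf Y')$ have radical annihilators over $W$. Since $\wdim W\le1$, the complex
$$\mathbf Y\lt_W\mathbf Y'\simeq W\lt_PD_W^{\otimes s}\lt_P(M\lt_PL)$$
has no homology in degrees above $2n+1$. Its homology in degree $2n+1$ is $\Tor_1^W(\HH_n(\mathbf Y),\HH_n(\mathbf Y'))$, which is zero by Lemma \ref{valuation}. By Proposition \ref{descent}, we can apply Lemma \ref{tower} with $C=W$, $\mathbf X=M\lt_PL$ and any $j>2n$. We obtain $\Tor_j^P(M,L)=0$, and so $\wdim P\le2n$.

Next let $x_0,\dots,x_n\in\overline I$. We may assume that $I$ is finitely generated. Each $x_i$ lies in $IV$ for every factor $V$ of $W$, and therefore lies in $IW$. So the class of $x_i$ in $P/I$ lifts to an element $\xi_i\in\HH_0(D_W[-1]\lt_PP/I)$. Let $\mathbf X=(P/I)^{\otimes(n+1)}$. The map $\iota_W^{\otimes(n+1)}\lt_P\mathbf X$ sends $\xi_0\otimes\dots\otimes\xi_n$ to the class of $x_0\cdots x_n$ in $\HH_0(\mathbf X)=P/I$. By Proposition \ref{descent} this class is zero, that is, $x_0\cdots x_n\in I$.

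If $f$ is flat, then $R\to P$ is faithfully flat. In that case $\wdim R\le\wdim P$, and $IP\cap R=I$ for each ideal $I$ of $R$. Both statements thus descend to $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Fix $e$ with $p^e\ge n+2$. By Theorem \ref{vanishing}, every ring of weak global dimension at most $n$ satisfies $(F_{n,e})$. By Proposition \ref{permanence}, so do products of such rings, ultraproducts (which are quotients of products), and pure subrings. Products and ultraproducts of perfect rings are perfect. All three assertions now follow from Theorem \ref{converse}.
\end{proof}

\end{document}
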